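\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\V}{\mathscr V}
\newcommand{\I}{\mathscr I}
\newcommand{\ent}{\mathbf h}
\newcommand{\vv}{\varepsilon}

\title{\bf Strong Feller Property and Densities for SDEs Driven by Arbitrary L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A necessary and sufficient condition is derived for the strong Feller property of the equation $\dd X_t=b(X_t)\dd t+\dd L_t$ on $\R^d$, where $b$ is real analytic and $L$ is an arbitrary, possibly degenerate, L\'evy process. The condition is that $L$ has densities modulo a space of Lie brackets; no lower bound on the L\'evy measure is assumed. As applications, H\"ormander's condition is shown to characterize the strong Feller property in two situations: when the noise has densities in the directions where it acts, and when it acts with infinite activity and the equation has an invariant probability measure. By an entropy argument it is also proved, in every dimension, that a $C^3$ drift never destroys the existence of densities.
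\end{abstract}

\section{Introduction}

The strong Feller property is the most basic smoothing property of a Markov semigroup. It is the first consequence one draws from a derivative formula or a Harnack inequality, and the usual first step towards uniqueness of the invariant measure. For equations with analytic drift and additive Gaussian noise one knows exactly when it holds: H\"ormander's bracket condition is necessary and sufficient, see \cite{Ho,IK}.

For jump noise the standard approach is to bound the L\'evy measure from below. F.-Y. Wang \cite{W} obtained derivative formulae and Harnack inequalities for linear equations whose L\'evy measure dominates an infinite measure with a weakly differentiable density. Degenerate linear equations were treated in \cite{PZ} under an absolute continuity condition. For nonlinear equations see \cite{B83,P,Z,SZ,DPSZ}, where the noise is assumed to have a regular L\'evy density, a subordination structure, or a polynomial lower bound on the variance of its small jumps.

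On the other hand, none of these conditions is necessary. A L\'evy process is strong Feller if and only if it has densities \cite{Ha}, and a purely atomic L\'evy measure can produce either absolutely continuous or singular laws, see \cite[\S27]{Sa}. Moreover, a drift can create a density which the noise does not have. Two questions arise: which pairs of drift and noise are strong Feller, and can a drift destroy a density? In dimension one, Nourdin and Simon \cite{NS} proved that a locally monotone drift gives a density exactly when the noise jumps infinitely often, and that a $C^1$ drift with bounded derivative never destroys a density. For a linear drift with an invertible matrix, Simon \cite{Si} found the exact condition for a density; see also \cite{BK,Y}. For nonlinear drifts in higher dimensions, Kulik \cite{K06,K11} gave sufficient conditions which involve a non-degeneracy of the drift. To our knowledge both questions have remained open in that setting.

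In this paper we answer the first question for all analytic drifts and the second for all $C^3$ drifts. Consider
\begin{equation}\label{E}
\dd X_t=b(X_t)\,\dd t+\dd L_t
\end{equation}
on $\R^d$, where $L$ is a L\'evy process with Gaussian covariance $Q$ and L\'evy measure $\nu$. We assume that $b\in C^1$ and that solutions do not explode. Let $X_t^x$ be the solution starting at $x$, let $P_t(x,\cdot)$ be its law, and put $P_tf(x)=\E f(X^x_t)$.

Let $H=Q\R^d$, and let $G$ be \emph{the smallest linear subspace such that $H\subset G$ and $\nu(\R^d\setminus G)<\infty$}. It exists because these two properties are stable under finite intersections. The projection of $L$ onto $G^\perp$ is a compound Poisson process plus a linear function of time. We move this linear function into $b$. Then
$$L=L^0+L^1,$$
where $L^1$ is the sum of the jumps which lie outside $G$ or have size larger than $1$, and $L^0$ is an independent L\'evy process with values in $G$.

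Write $[Y,Y']=(\nabla Y')Y-(\nabla Y)Y'$. For smooth $b$, let $\V$ be the smallest linear space of vector fields which contains the constant fields in $H$ and the fields $\partial_vb$ $(v\in G)$, and which is stable under $Y\mapsto\partial_vY$ $(v\in G)$ and $Y\mapsto[b,Y]$. Put
$$V(x)=\{Y(x):\ Y\in\V\}.$$
The parabolic H\"ormander condition at $x$ reads
\begin{equation}\label{H}
G+V(x)=\R^d.
\end{equation}
Let $V$ be a subspace and $\pi$ the orthogonal projection onto $V^\perp$. We say that \emph{$L$ has densities modulo $V$} if $\pi L_t$ has a density on $V^\perp$ for every $t>0$; this is void if $V=\R^d$. We say that \emph{$L$ has densities in $G$} if $L^0_t$ has a density on $G$ for every $t>0$.

Our main result, Theorem \ref{T1}, shows that for analytic $b$
$$P_t\text{ is strong Feller for all }t>0\iff L\text{ has densities modulo }V(x)\text{ for all }x.$$
Thus the drift smooths the directions in $V(x)$ however singular the noise may be, and in the other directions it has no effect on the existence of a density. Since $b=0$ is allowed, no criterion can avoid the question of whether a L\'evy process has densities. In many cases, however, $V(x)=\R^d$ and this question does not arise, see Corollary \ref{C1}(2). Theorem \ref{T2} shows that if $L$ has densities on $\R^d$, then so does $X$, for every $b\in C^3$.

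Several of our tools are known. We vary the jump times as in \cite{CP,NS,K06}, within the stratification method of \cite{DLS}, and we use the zero-one argument of Bismut \cite{B81}. The main new step is to show that a function which does not jump along the process has zero derivative in every direction of $G$. This is not clear, because the small jumps may be tangent to infinite order to a proper subspace of $G$. We prove it by a Noetherian argument in the analytic case. In the smooth case we use the entropy inequality of Kaimanovich and Vershik \cite{KV}.

The paper is organized as follows. Section 2 contains the lemmas common to both theorems. Analytic drifts are treated in Section 3 and smooth drifts in Section 4, which ends with some remarks on the assumptions.

\section{Preliminary}

From now on $x\in\R^d$ is fixed, and $\|\cdot\|$ applied to a measure is the total variation norm. Let $\alpha_t(x)$ be the mass of the singular part of $P_t(x,\cdot)$, and let
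$$\beta_t(x)=\limsup_{y\to x}\|P_t(y,\cdot)-P_t(x,\cdot)\|.$$

\begin{lem}\label{L1}
{\rm(1)} If $P_tf$ is continuous at $x$ for every bounded measurable $f$, then $\alpha_t(x)=0$.

{\rm(2)} $\alpha_t(x)$ and $\beta_t(x)$ are non-increasing in $t$. Their limits as $t\downarrow0$ do not change if $L$ is replaced by $L^0$ and $b$ by a compactly supported $C^1$ field which equals $b$ near $x$.

{\rm(3)} $L$ has densities modulo $V$ if and only if $L^0$ has, and if and only if the singular mass of the law of $\pi L^0_t$ tends to $0$ as $t\downarrow0$.
\end{lem}

\begin{proof}
For a fixed path of $L$, the map $y\mapsto X^y_t$ is a local $C^1$ diffeomorphism on the open set where it is defined. By Fubini's theorem, $P_t1_N=0$ a.e.\ for every Lebesgue null set $N$. This gives (1). It also shows that $P_t$ maps absolutely continuous measures to absolutely continuous measures, so $\alpha_t(x)$ is non-increasing. So is $\beta_t(x)$, since $P_t$ contracts the total variation norm.

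The original and the modified solution agree until $L^1$ jumps or the solution leaves a ball around $x$. The probability that this happens before time $t$ tends to $0$ as $t\downarrow0$, uniformly for starting points near $x$. This proves (2). Finally, the singular masses of $\pi L_t$ and $\pi L_t^0$ are non-increasing in $t$ and differ by at most $\PP(L^1_t\ne0)$, which gives (3).
\end{proof}

Our aim is to decide whether $\alpha_t(x)$ or $\beta_t(x)$ vanishes for all $t>0$. By Lemma \ref{L1} we may, and in the proofs of the lemmas and theorems below we do, assume that $L=L^0$ and that the drift in \eqref{E} has been multiplied by a smooth cut-off function equal to $1$ near $x$. Then $\nu$ is concentrated on the unit ball of $G$, and $G$ is unchanged. The brackets are still formed with the original $b$, and every ball around $x$ used below is taken so small that the two drifts agree on it.

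Write $X=X^x$ and let $J_s$ solve $\dot J_s=\nabla b(X_s)J_s$, $J_0=I$. Put
$$K_t={\rm span}\big\{J_s^{-1}h,\ J_s^{-1}\big(b(X_s)-b(X_{s-})\big):\ h\in H,\ 0\le s\le t\big\},\qquad K=\bigcap_{t>0}K_t .$$
By Blumenthal's zero-one law $K$ is a non-random subspace, and $H\subset K$. Since the dimension is finite, a.s.\ $K_t=K$ for all small $t$.

We shall see that the law of $X_t$ is smooth along $K$. For this we need a variant of a standard fact from \cite{DLS}. Recall that $\Psi$ is \emph{strictly differentiable} at $q$ if $\Psi(q')-\Psi(q'')=\nabla\Psi(q)(q'-q'')+o(|q'-q''|)$ as $q',q''\to q$.

\begin{lem}\label{L2}
Let $m$ be a finite absolutely continuous measure on an open set $D\subset\R^N$, and let $\Psi:\R^d\times D\to\R^r$ be measurable. Suppose that for $m$-a.e.\ $p$ the map $\Psi$ is strictly differentiable at $(x,p)$ and $\nabla_p\Psi(x,p)$ has rank $r$. Then the images $m_y$ of $m$ under $\Psi(y,\cdot)$ satisfy $\|m_y-m_x\|\to0$ as $y\to x$, and $m_x$ is absolutely continuous.
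\end{lem}

\begin{proof}
Split $m$ according to a non-vanishing $r\times r$ minor and freeze the other coordinates. By Fubini's theorem and dominated convergence we may assume $N=r$.

Let $\vv>0$ be small, let $p_0$ be a point as in the hypothesis, and put $M=\nabla_p\Psi(x,p_0)$. For every sufficiently small cube $I_0$ centred at $p_0$, and for $y$ close enough to $x$, consider
$$g_y(p)=p_0+M^{-1}\{\Psi(y,p)-\Psi(x,p_0)\},\qquad p\in I_0.$$
Then $g_y-{\rm id}$ is $\vv$-Lipschitz, and $|g_y(p_0)-p_0|$ is at most $\vv$ times the side of $I_0$. Hence $g_y$ is bi-Lipschitz with Jacobian $1+O(\vv)$. By the contraction principle its image contains the cube $I_0$ shrunk by a factor $1-O(\vv)$. So the image under $g_y$ of the uniform law on $I_0$ is absolutely continuous and lies within $C\vv$ of this uniform law, where $C$ depends only on $r$.

By the theorems of Lebesgue and Vitali, $m$ is within $\vv$ of a finite positive combination of uniform laws on such cubes. It remains to let $y\to x$ and then $\vv\to0$.
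\end{proof}

\begin{lem}\label{L3}
Let $V$ be a subspace with $H\subset V\subset K$, and assume that $L$ has densities modulo $V$. Let $\mu_y$ be the law of $\pi L_t+(I-\pi)X^y_t$. If $t$ is small enough, then $\mu_x$ is absolutely continuous on $\R^d$ and $\|\mu_y-\mu_x\|\to0$ as $y\to x$.
\end{lem}

\begin{proof}
Take $t$ so small that the operator norm of $J_t-I$ is less than $1$ for all paths. Then $(I-\pi)J_tV=V$, and hence
\begin{equation}\label{onto}
(I-\pi)J_tK_t=V\quad\text{a.s.}
\end{equation}
Let $Q^{1/2}W$ be the Gaussian part of $L$ and let $(e_j)$ be an orthonormal basis of $L^2([0,t];\R^d)$. Put $\eta_j=\int_0^t\langle e_j,\dd W\rangle$ and $h_j(s)=Q^{1/2}\int_0^se_j$. For $n\ge1$ we can write
$$L_s=\ell_s+\sum_{i\le N}z_i1_{[s_i,t]}(s)+\sum_{j\le n}\eta_jh_j(s),\qquad s\le t,$$
where $z_1,\dots,z_N$ are the jumps of size larger than $1/n$, listed in random order. Given $\mathscr G_n=\sigma(\ell,N,z_1,\dots,z_N)$, the $s_i$ are independent and uniform on $(0,t)$, and the $\eta_j$ are independent standard Gaussian variables. So $p=(s_1,\dots,s_N,\eta_1,\dots,\eta_n)$ has a conditional density. Since $H\subset V$, the variable $\pi L_t$ is $\mathscr G_n$-measurable.

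Condition on $\mathscr G_n$ and write $X_t^y=\Phi(y,p)$. For a.e.\ $p$ the $s_i$ are distinct continuity points of $\ell$. We claim that $\Phi$ is then strictly differentiable at $(x,p)$, with
$$\partial_{s_i}\Phi=-J_tJ_{s_i}^{-1}\big(b(X_{s_i})-b(X_{s_i-})\big),\qquad \partial_{\eta_j}\Phi=J_t\int_0^tJ_s^{-1}\dot h_j(s)\,\dd s .$$
Indeed, let two parameter values at distance $\Delta$ from each other tend to $(x,p)$, and let $X',X''$ be the corresponding solutions. Let $I_i$ be the interval between the two values of $s_i$; its length is at most $\Delta$. Outside $\bigcup_iI_i$, Gronwall's lemma gives $|X'-X''|\le C\Delta$, so there
$$b(X')-b(X'')=\nabla b(X)(X'-X'')+o(\Delta)\quad\text{in }L^1(\dd s).$$
On $I_i$, one of the two solutions converges uniformly to $X_{s_i-}$ and the other to $X_{s_i}$. Thus $X'-X''$ solves the linearized equation up to an error $o(\Delta)$, which proves the claim.

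As $n\to\infty$, the range of $\nabla_p\Phi(x,p)$ increases to $J_tK_t$. By \eqref{onto}, the event $A_n$ that $(I-\pi)\nabla_p\Phi(x,p)$ has rank $\dim V$ satisfies $\PP(A_n)\to1$. Apply Lemma \ref{L2} to $\Psi=(I-\pi)\Phi$ and to the conditional law of $p$ restricted to $A_n$. Since $\pi L_t$ is $\mathscr G_n$-measurable, we get
$$\limsup_{y\to x}\|\mu_y-\mu_x\|\le2\PP(A_n^c).$$
Now let $N_0\subset V^\perp\times V$ be a null set. Since $\pi L_t$ has a density, the section of $N_0$ over $\pi L_t$ is a.s.\ null in $V$. Lemma \ref{L2} then gives $\mu_x(N_0)\le\PP(A_n^c)$. Let $n\to\infty$.
\end{proof}

The next lemma shows that, transversally to $V$, the solution is itself a L\'evy process. Let $\mathfrak g=\R b+G+\V$. The fields $Y$ with $[Y,\V]\subset\V$ form a Lie algebra which contains $b$ and $G$, and hence contains $\V$. Therefore
\begin{equation}\label{ideal}
[\mathfrak g,\mathfrak g]\subset\V .
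\end{equation}

\begin{lem}\label{L4}
Let $b\in C^\infty$. Assume \eqref{H} and that $\dim V(\cdot)$ is constant near $x$. Let $\pi$ be the projection onto $V(x)^\perp$. Then there are a ball $O$ centred at $x$ and a smooth map $F:O\to V(x)^\perp$ such that $\nabla F(x)=\pi$, $\ker\nabla F(y)=V(y)$, $\partial_vF\equiv\pi v$ for $v\in G$, and
\begin{equation}\label{F}
F(X_t^y)=F(y)+t\pi b(x)+\pi L_t
\end{equation}
as long as $X^y$ stays in $O$.
\end{lem}

\begin{proof}
Choose $G_1\subset G$ with $G_1\oplus V(x)=\R^d$. Then $G_1\oplus V(y)=\R^d$ for $y$ in a ball $O$. Define a smooth $V(x)^\perp$-valued $1$-form $\omega$ on $O$ by $\omega_y=0$ on $V(y)$ and $\omega_y=\pi$ on $G_1$. For $Y,Y'\in G_1+\V$, the functions $\omega(Y)$ and $\omega(Y')$ are constant, and $\omega([Y,Y'])=0$ by \eqref{ideal}. These fields span $\R^d$ at every point of $O$, so $\dd\omega=0$. Thus $\omega=\dd F$ for some $F$, and $\nabla F(x)=\pi$.

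For $Y\in G_1+\V$ and $Y'\in\mathfrak g$ we have $Y(Y'F)=Y'(YF)+[Y,Y']F=0$. So $Y'F$ is constant and equals $\pi Y'(x)$. In particular $(\nabla F)b\equiv\pi b(x)$ and $\partial_vF\equiv\pi v$ for $v\in G$. As $O$ is convex, $F(y+v)=F(y)+\pi v$ whenever $y,y+v\in O$ and $v\in G$. Now \eqref{F} follows from It\^o's formula.
\end{proof}

It remains to compare $K$ with $V(x)$. For $\xi\in\R^d$ let $\Xi_s=(J_s^{-1})^*\xi$ and $Z_s=(X_s,\Xi_s)$. Identifying $G$ with $G\times\{0\}\subset\R^{2d}$, we have
$$\dd Z_s=B(Z_s)\,\dd s+\dd L_s,\qquad B(y,\zeta)=\big(b(y),-\nabla b(y)^*\zeta\big).$$
We say that a property holds \emph{initially} if a.s.\ it holds on some interval $[0,T)$ with $T>0$. A function $\theta\in C^2(\R^{2d})$ \emph{vanishes initially} if $\theta(Z_s)=0$ initially. It is \emph{quiet} if, initially, $\theta(Z)$ has no jumps and $\partial_h\theta(Z)=0$ for all $h\in H$. We record three simple facts.

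\begin{enumerate}
\item[(a)] If $\theta$ vanishes initially, then it is quiet. Indeed, the continuous martingale part of $\theta(Z)$ has quadratic variation $\int|Q^{1/2}\nabla\theta(Z_s)|^2\dd s$, and $Z$ is right-continuous.
\item[(b)] If $\theta\in C^3$ is quiet and $\partial_v\theta$ vanishes initially for all $v\in G$, then initially
$$\theta(Z_t)=\theta(Z_0)+\int_0^t\langle B,\nabla\theta\rangle(Z_s)\,\dd s.$$
Indeed, all other terms in It\^o's formula vanish; for the second order term apply (a) to $\partial_h\theta$.
\item[(c)] Let $\theta$ be quiet, and let $T>0$ be the first time at which one of the two defining conditions fails. Put $\rho(w)=\nu\{z:\theta(w+z)\ne\theta(w)\}$. Since $\theta(Z)$ jumps at most once on $[0,T]$, the compensation formula gives
\begin{equation}\label{rate}
\E\int_0^T\rho(Z_s)\,\dd s\le1 .
\end{equation}
\end{enumerate}

For a vector field $Y$ put $\theta_Y(y,\zeta)=\langle\zeta,Y(y)\rangle$. Then
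\begin{equation}\label{br}
\partial_v\theta_Y=\theta_{\partial_vY},\qquad\langle B,\nabla\theta_Y\rangle=\theta_{[b,Y]} .
\end{equation}
Suppose that $\xi\perp K$. Since $K_t=K$ for small $t$, the process $\theta_b(Z)$ initially has no jumps, and $\langle\Xi_s,h\rangle=0$ initially for $h\in H$. Differentiating the last identity in $s$ gives $\partial_h\theta_b(Z_s)=0$. So
\begin{equation}\label{start}
\xi\perp K\ \Longrightarrow\ \theta_b\text{ is quiet, and }\theta_h\text{ vanishes initially for }h\in H .
\end{equation}

\begin{lem}\label{L5}
Let $b$ be smooth (resp.\ analytic). Assume that for every $\xi$ and every smooth (resp.\ analytic) quiet function $\theta$, the functions $\partial_v\theta$, $v\in G$, vanish initially. Then $V(x)\subset K$. If moreover $\dim V(\cdot)$ is constant near $x$ and $L$ has densities modulo $V(x)$, then $\beta_t(x)=0$ for all $t>0$.
\end{lem}

\begin{proof}
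Let $\xi\perp K$, and consider the space of smooth (resp.\ analytic) fields $Y$ for which $\theta_Y$ vanishes initially. By \eqref{start} and the assumption, it contains $H$ and the fields $\partial_vb$. By (a), the assumption and \eqref{br}, it is stable under $\partial_v$. By (b) and \eqref{br}, it is stable under $[b,\cdot]$. So it contains $\V$. At time $0$ this gives $\xi\perp V(x)$. Hence $V(x)\subset K$.

If $L$ has densities modulo $V(x)$, then $\pi G=V(x)^\perp$, so \eqref{H} holds and Lemma \ref{L4} applies. After shrinking $O$, the map $\chi(y)=F(y)+(I-\pi)y$ is injective on $O$, because $\nabla\chi(x)=I$. If $X^y$ stays in $O$ up to time $t$, then by \eqref{F}
$$\chi(X^y_t)=F(y)+t\pi b(x)+\big\{\pi L_t+(I-\pi)X^y_t\big\}.$$
By Lemma \ref{L3} with $V=V(x)$, and since translation is continuous in $L^1$, the law of the right-hand side is continuous at $y=x$ in total variation when $t$ is small. Therefore $\beta_t(x)$ is at most $4$ times the supremum, over $y$ near $x$, of the probability that $X^y$ leaves $O$ by time $t$. So $\beta_t(x)\to0$ as $t\downarrow0$, and Lemma \ref{L1}(2) completes the proof.
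\end{proof}

\section{Strong Feller property for analytic drifts}

\begin{thm}\label{T1}
Let $b$ be real analytic on $\R^d$, let $L$ be any L\'evy process, and let $x\in\R^d$. The following statements are equivalent.
\begin{enumerate}
\item[$(1)$] $P_t(x,\cdot)$ has a density for every $t>0$.
\item[$(2)$] $P_tf$ is continuous at $x$ for every $t>0$ and every bounded measurable $f$.
\item[$(3)$] $\lim_{y\to x}\|P_t(y,\cdot)-P_t(x,\cdot)\|=0$ for every $t>0$.
\item[$(4)$] $L$ has densities modulo $V(x)$.
\end{enumerate}
\end{thm}

We use two classical results. The first is a theorem of Frisch \cite{F}: the ring of functions which are real analytic near a closed ball of $\R^n$ is Noetherian. Consequently, every family of analytic functions on $\R^n$ has a finite subfamily with the same common zeros in a given closed ball. The second is a theorem of Nagano \cite{N}: if $\mathfrak a$ is a Lie algebra of analytic vector fields on $\R^n$, then through every point there passes a submanifold $M$ with $T_qM=\{Y(q):Y\in\mathfrak a\}$ for all $q\in M$.

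\begin{lem}\label{LA}
If $\theta$ is analytic on $\R^{2d}$ and quiet, then $\partial_v\theta$ vanishes initially for every $v\in G$.
\end{lem}

\begin{proof}
Let $\I$ be the set of analytic functions on $\R^{2d}$ which vanish initially, and let $\Sigma$ be their common zero set. Let $D_r$ be the closed ball of radius $r$ around $Z_0$. Choose $\theta_1,\dots,\theta_k\in\I$ whose common zero set in $D_2$ is $\Sigma\cap D_2$. Then $Z$ stays initially in $\Sigma\cap D_1$. Hence, for an analytic function $\phi$,
\begin{equation}\label{I}
\phi\in\I\iff\phi=0\text{ on }\Sigma\iff\phi=0\text{ on }\Sigma\cap D_1 .
\end{equation}

(i) For an analytic quiet $\theta$ put
$$\Gamma_\theta=\{z\in G:\ |z|\le1,\ \theta(\cdot+z)-\theta\in\I\}.$$
We show that $\nu(\Gamma_\theta^c)<\infty$. Consider the analytic functions $z\mapsto\theta(w+z)-\theta(w)$ on $G$, indexed by the points $w$ with $\rho(w)<\infty$. Each of them vanishes outside a set of finite $\nu$-measure. Their common zero set $\Gamma'$ in the unit ball is that of finitely many of them, so $\nu(\Gamma'^c)<\infty$. By \eqref{rate}, a.s.\ $\rho(Z_s)<\infty$ for a.e.\ $s<T$. So for $z\in\Gamma'$ we have $\theta(Z_s+z)=\theta(Z_s)$ for a.e.\ $s<T$, and then for all $s<T$ by right continuity. Thus $\Gamma'\subset\Gamma_\theta$.

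(ii) We show that $\Sigma+G=\Sigma$. Let $G'=\{v\in G:\partial_v\I\subset\I\}$. This is a subspace, and it contains $H$ by (a). For $\phi\in\I$, $w\in\Sigma$ and $v\in G'$, the analytic function $s\mapsto\phi(w+sv)$ has zero Taylor series at $0$. Hence $\Sigma+G'=\Sigma$.

Suppose that $G'\ne G$. By the minimality of $G$ we have $\nu(G\setminus G')=\infty$. By (a) and (i), there are points $z_n\in\bigcap_i\Gamma_{\theta_i}\setminus G'$ with $z_n\to0$. Let $z_n'\ne0$ be the component of $z_n$ orthogonal to $G'$. We may assume that $z_n'/|z_n'|\to v$, a unit vector of $G$ orthogonal to $G'$.

For $w\in\Sigma\cap D_1$ we have $\theta_i(w+z_n)=\theta_i(w)=0$ for all $i$. So $w+z_n\in\Sigma$, and therefore $w+z'_n\in\Sigma$. It follows that $\partial_v\phi(w)=0$ for every $\phi\in\I$. By \eqref{I} this means $v\in G'$, a contradiction. So $G'=G$.

(iii) Let $\theta$ be analytic and quiet, let $w\in\Sigma$, and put $u(g)=\theta(w+g)$ for $g\in G$. Since $w+G\subset\Sigma$, every element of $\Gamma_\theta$ is a period of $u$. So is every element of $H$, because $\partial_h\theta\in\I$. The periods form a closed subgroup of $G$. Its identity component $G''$ is a subspace which contains $H$ and all sufficiently small periods. By (i), $\nu(G\setminus G'')<\infty$, so $G''=G$. Thus $\partial_v\theta=0$ on $\Sigma$ for all $v\in G$, and \eqref{I} finishes the proof.
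\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first show that \eqref{H} makes $\dim V(\cdot)$ constant near $x$. Let $\varphi_s$ be the local flow of a field $Y\in\mathfrak g$. Let $Y'\in\V$ and $\xi\perp V(y)$. The function
$$s\mapsto\big\langle\xi,(\nabla\varphi_s(y))^{-1}Y'(\varphi_s(y))\big\rangle$$
is analytic, and by \eqref{ideal} its $k$-th derivative at $0$ is $\langle\xi,({\rm ad}_Y^kY')(y)\rangle=0$. So $\dim V(\varphi_s(y))\le\dim V(y)$, and equality holds by reversing the flow. Under \eqref{H} we can choose $d$ fields in $G+\V$ which are linearly independent at $x$. The compositions of their flows, applied to $x$, cover a neighbourhood of $x$. This proves the assertion.

Since (4) implies \eqref{H}, Lemmas \ref{L5} and \ref{LA} give $(4)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(1)$ is Lemma \ref{L1}(1). It remains to prove $(1)\Rightarrow(4)$. So assume that $\alpha_t(x)\to0$ as $t\downarrow0$.

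Suppose that \eqref{H} fails. Consider the Lie algebra $\R(\partial_t+b)+G+\V$ on $\R^{1+d}$. By Nagano's theorem it has an integral submanifold $M$ through $(0,x)$, of dimension $1+\dim(G+V(x))\le d$. After shrinking $M$ we may assume that it is closed in a small open ball around $(0,x)$. Then $M$ is invariant under the flows of these fields inside the ball.

Replace $L$ in \eqref{E} by a $G$-valued step function. The path $(s,X_s)$ then consists of integral curves of $\partial_t+b$ and of translations by vectors in $G$. So it stays in $M$, provided that $s$ and the supremum of the step function are small. Every path of $L$ is a uniform limit of such step functions, and the solution depends continuously on the driving path. Hence $\PP((t,X_t)\in M)\to1$ as $t\downarrow0$. Since $\partial_t+b$ is tangent to $M$, each time slice of $M$ is a submanifold of $\R^d$ of dimension less than $d$. Thus $\alpha_t(x)\to1$, a contradiction.

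Therefore \eqref{H} holds and Lemma \ref{L4} applies. As $F$ is a submersion, it maps absolutely continuous measures on $O$ to absolutely continuous measures. By \eqref{F}, the singular mass of $\pi L_t$ is at most $\alpha_t(x)$ plus the probability that $X$ leaves $O$ by time $t$. This tends to $0$, and (4) follows from Lemma \ref{L1}(3).
\end{proof}

We now give two forms of H\"ormander's theorem. The first asks of the noise only what is already needed when $b=0$. The second asks for no smoothness of the noise at all.

\begin{cor}\label{C1}
Let $b$ be analytic, and assume one of the following conditions:
\begin{enumerate}
\item[$(1)$] $L$ has densities in $G$;
\item[$(2)$] $\nu(\R^d\setminus G)=0$, and $P_t$ has an invariant probability measure.
\end{enumerate}
Then $P_t$ is strong Feller for all $t>0$ if and only if \eqref{H} holds for all $x$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{T1}. Assume now that \eqref{H} holds everywhere. In case (1), $\pi$ maps $G$ onto $V(x)^\perp$, so $L$ has densities modulo $V(x)$.

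In case (2) we show that $V(x)=\R^d$. The function $\dim V(\cdot)$ is locally constant. By Lemma \ref{L4}, for $y$ near $x$ a vector $v\in G$ lies in $V(y)$ if and only if $\pi v=0$. So $G\cap V(\cdot)$ is locally constant as well, and both are constant on $\R^d$. Hence one space $G_1$ serves for all $y$ in the proof of Lemma \ref{L4}, and the closed form $\omega$ is defined on all of $\R^d$. So is $F$. Since $L$ takes values in $G$, \eqref{F} holds for the original equation at all times.

Start $X$ from the invariant measure. Then the family
$$t\pi b(x)+\pi L_t=F(X_t)-F(X_0),\qquad t\ge0,$$
is tight. So for all small $\lambda$ the modulus of its characteristic function, which is
$$\exp\Big[-t\int(1-\cos\langle\lambda,\pi z\rangle)\,\nu(\dd z)\Big],$$
is at least $1/2$ for every $t$. This forces $\pi z=0$ for $\nu$-a.e.\ $z$. By the minimality of $G$ we get $G\subset V(x)$, and \eqref{H} gives $V(x)=\R^d$.
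\end{proof}

Condition (1) holds if $\nu$ dominates an infinite absolutely continuous measure on $\R^d$, as in \cite{W}. Condition (2) allows, for instance, a one-dimensional noise with L\'evy measure $\sum_k\delta_{1/k!}$. For linear drifts, Theorem \ref{T1} takes the following form.

\begin{cor}\label{C2}
Let $b(x)=Ax+a$. Then $P_t$ is strong Feller for all $t>0$ if and only if $L$ has densities modulo $H+AG+A^2G+\dots+A^dG$.
\end{cor}

\begin{proof}
We have $\partial_vb=Av$, and $[b,v]=-Av$ for a constant field $v$. So $V(x)$ is the stated space for every $x$.
\end{proof}

If $A$ is invertible, this space equals $G+AG+\dots+A^{d-1}G$, and the condition says that it is $\R^d$. This is a form of Simon's criterion \cite{Si}. The corollary also covers singular $A$.

To illustrate the nonlinear case, consider a non-explosive Langevin equation on $\R^n\times\R^n$,
$$\dd q_t=p_t\,\dd t,\qquad\dd p_t=-\{\nabla U(q_t)+\gamma p_t\}\,\dd t+\dd\ell_t .$$
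Here $U$ is analytic, and the L\'evy measure of $\ell$ is infinite outside every hyperplane, so that $G=\{0\}\times\R^n$. For $e\in\R^n$, the space $\V$ contains $Y_e=(e,-\gamma e)$ and $[b,Y_e]-\gamma Y_e=(0,\nabla^2U(q)e)$. By \eqref{ideal} it also contains all derivatives in $q$ of the latter field. Hence $V\equiv\R^{2n}$, unless $\langle\eta,\nabla U\rangle$ is constant for some $\eta\ne0$. In particular, the semigroup is strong Feller whenever $U(q)\to\infty$ as $|q|\to\infty$, however singular the laws of $\ell$ are.

\section{Densities for smooth drifts}

We first prove the existence of densities without analyticity, and then comment on the assumptions.

\subsection{Existence of densities}

\begin{thm}\label{T2}
{\rm(1)} Let $b\in C^3$. If $L_t$ has a density on $\R^d$ for every $t>0$, then $P_t(x,\cdot)$ has a density for every $t>0$ and every $x\in\R^d$.

{\rm(2)} Let $b\in C^\infty$ and let $L$ have densities in $G$. If \eqref{H} holds and $\dim V(\cdot)$ is constant near $x$, then statements $(1)$--$(3)$ of Theorem \ref{T1} hold at $x$.
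\end{thm}

In (2), $\dim V(\cdot)$ is lower semicontinuous, so it is locally constant on an open dense set. This set contains every $x$ with $V(x)=\R^d$.

The proof rests on the following substitute for Lemma \ref{LA}. The idea is that a quiet function would confine the process to a slowly moving hypersurface. The noise would then produce more entropy than the process can hold.

We write $\ent$ for the differential entropy, and we use its standard properties, see \cite{CT}. Conditioning decreases it, adding an independent variable increases it, and volume preserving diffeomorphisms leave it unchanged. For a given covariance it is maximal at the Gaussian law.

\begin{lem}\label{LB}
Let $b\in C^3$ and let $L$ have densities in $G$. If $\theta\in C^3(\R^{2d})$ is quiet, then $\partial_v\theta$ vanishes initially for every $v\in G$.
\end{lem}

\begin{proof}
It suffices to prove, for an arbitrary starting point $w_0$, that $\partial_v\theta(w_0)=0$ whenever $\theta$ is quiet for the process started at $w_0$. Indeed, for each starting point, the event that the two conditions in the definition of quietness hold on an initial interval has probability $0$ or $1$. Let $s$ be rational. By the Markov property, a.s.\ on $\{T>s\}$ this probability equals $1$ for the starting point $Z_s$. So $\partial_v\theta(Z_s)=0$ for all rational $s<T$, and hence for all $s<T$.

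Suppose then that $\partial_e\theta(w_0)\ne0$ for a unit vector $e\in G$. Note that $B$ is the Hamiltonian vector field of $\langle\zeta,b(y)\rangle$. Multiply this Hamiltonian and $\theta$ by a cut-off function equal to $1$ near $w_0$. This does not affect quietness, so we may assume that $B\in C_c^2$, ${\rm div}\,B=0$ and $\theta\in C^3_c$.

Choose a ball $O$ centred at $w_0$ on which $|\partial_e\theta|\ge c>0$. Choose $t\in(0,1]$ such that, with probability at least $3/4$, we have $T>t$ and $Z$ stays up to time $t$ in the concentric ball of half the radius. Below, $C$ denotes constants which do not depend on $\delta,k,m,n,N$.

(i) \emph{The moving hypersurface.} Let $\mathscr L$ be the generator of $Z$. For $\delta\in(0,1)$ put
$$\gamma_\delta=\mathscr L\theta-\int_{|z|>\delta}\{\theta(\cdot+z)-\theta\}\,\nu(\dd z).$$
Since $\nu(|z|>\delta)\le C\delta^{-2}$, we have $\gamma_\delta\in C^1$ and $|\gamma_\delta|+|\nabla\gamma_\delta|\le C\delta^{-2}$.

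By It\^o's formula, $\theta(Z_s)-\theta(w_0)-\int_0^s\gamma_\delta(Z_r)\dd r$ is the sum of three terms: a Brownian integral, the sum of the jumps of $\theta(Z)$ caused by jumps of $L$ larger than $\delta$, and the compensated sum of its other jumps. For $s<T$ the first two terms vanish. By \eqref{rate}, the third is the difference between an ordinary sum, which vanishes for $s<T$, and its compensator. Thus
\begin{equation}\label{hyp}
\Big|\theta(Z_s)-\theta(w_0)-\int_0^s\gamma_\delta(Z_r)\,\dd r\Big|\le C\delta\int_0^T\rho(Z_r)\,\dd r,\qquad s<T,
\end{equation}
and the last integral has expectation at most $1$.

(ii) \emph{A splitting scheme.} Let $N,m\ge1$ be integers, and put
$$n=Nm,\qquad u=t/n,\qquad\delta=n^{-1/8}.$$
We define random vectors $(Z^k,\Theta^k)\in\R^{2d}\times\R$ for $0\le k\le n$. Let $(Z^0,\Theta^0)$ be $(w_0,\theta(w_0))$ plus $\delta^4$ times a standard Gaussian vector independent of $L$. To pass from $k$ to $k+1$, first add $L_{(k+1)u}-L_{ku}$ to $Z^k$. Then follow, for time $u$, the flow of the field $(w,\vartheta)\mapsto(B(w),\gamma_\delta(w))$. This field is divergence free, so its flow preserves volume.

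Put $a_k=\E|Z^k-Z_{ku}|$. Since $\E|L_r|\le Cr^{1/2}$ for $r\le1$, we have $a_{k+1}\le(1+Cu)a_k+Cu^{3/2}$. As $a_0\le C\delta^4$ and $u^{1/2}\le\delta^4$, it follows that $a_k\le C\delta^4$. Likewise, using the bound on $\nabla\gamma_\delta$,
$$\E\Big|\Theta^k-\theta(w_0)-\int_0^{ku}\gamma_\delta(Z_r)\,\dd r\Big|\le C\delta^2 .$$
Together with \eqref{hyp} and the choice of $t$, this gives, for large $n$ and all $k\le n$,
\begin{equation}\label{Ak}
\PP\big(Z^k\in O,\ |\theta(Z^k)-\Theta^k|\le\delta^{1/2}\big)\ge\tfrac12 .
\end{equation}

(iii) \emph{The conditional entropy is small.} Write $(Z^k,\Theta^k)=(U^k,S^k)$, where $U^k$ is the component in $G$ and $S^k$ collects the other coordinates. We have $\E|Z^k|^2\le C$ and $\E|\Theta^k|^2\le C\delta^{-4}$. The joint entropy does not decrease with $k$. So all entropies below are finite.

For a fixed value $S$ of $S^k$, the event in \eqref{Ak} requires $U^k$ to lie in a set $A_S\subset G$. This set has measure at most $C_0\delta^{1/2}$ for a constant $C_0$, because $|\partial_e\theta|\ge c$ on the convex set $O$. Let $g$ be the standard Gaussian density on $G$. Then
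$$q_S=\tfrac12g+\tfrac12(C_0\delta^{1/2})^{-1}1_{A_S}$$
is a sub-probability density. By Gibbs' inequality and \eqref{Ak}, for large $n$,
\begin{equation}\label{small}
\ent(U^k|S^k)\le-\E\log q_{S^k}(U^k)\le-\tfrac14\log(1/\delta)+C .
\end{equation}

(iv) \emph{The production of entropy is large.} Fix $k<n$ and write $(U,S)=(U^k,S^k)$. Let $\Delta_1,\Delta_2,\dots$ be independent copies of $L_u$, independent of $(U,S)$. For $j\ge1$ put
$$g_{k,j}=\ent\Big(U+\sum_{i\le j}\Delta_i\,\Big|\,S\Big)-\ent\Big(U+\sum_{i<j}\Delta_i\,\Big|\,S\Big).$$
By symmetry, $g_{k,j}$ is the mutual information, given $S$, between $\Delta_1$ and $U+\sum_{i\le j}\Delta_i$. The data processing inequality gives $g_{k,j}\le g_{k,1}$; this is the inequality of \cite{KV}. Hence, with $\Delta=\Delta_1+\dots+\Delta_m$,
$$m\,g_{k,1}\ge\ent(U+\Delta|S)-\ent(U|S).$$
The law of $\Delta$ is that of $L_{t/N}$, so it has a density on $G$. We can therefore write it as $\frac12\lambda_1+\frac12\lambda_2$, where $\lambda_1,\lambda_2$ are probability measures and $\lambda_1$ has a density bounded by a constant $M_N$, independent of $m$. Conditioning on which of the two is used gives
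$$\ent(U+\Delta|S)\ge-\tfrac12\log M_N+\tfrac12\ent(U|S).$$
By \eqref{small} we arrive at
\begin{equation}\label{gain}
m\,g_{k,1}\ge\tfrac18\log(1/\delta)-\tfrac12\log M_N-C .
\end{equation}

(v) \emph{Conclusion.} Since the flow preserves volume,
$$g_{k,1}=\ent(Z^{k+1},\Theta^{k+1})-\ent(Z^k,\Theta^k).$$
Moreover $\ent(Z^0,\Theta^0)\ge-4(2d+1)\log(1/\delta)$, and the moment bounds in (iii) give $\ent(Z^n,\Theta^n)\le2\log(1/\delta)+C$. Summing \eqref{gain} over $k<n=Nm$, we obtain
$$N\Big\{\tfrac18\log(1/\delta)-\tfrac12\log M_N-C\Big\}\le(8d+6)\log(1/\delta)+C .$$
Fix $N>8(8d+6)$ and let $m\to\infty$, so that $\delta\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(2) By \eqref{H}, $L$ has densities modulo $V(x)$. So Lemmas \ref{L5} and \ref{LB} give $\beta_t(x)=0$ for all $t>0$. The other two statements follow by Lemma \ref{L1}(1).

(1) By Lemma \ref{L1}(3), $L^0$ has densities on $\R^d$, so $G=\R^d$. Let $\xi\perp K$. By \eqref{start}, the $C^3$ function $\theta_b$ is quiet. By Lemma \ref{LB}, initially $\nabla b(X_s)^*\Xi_s=0$, and therefore $\Xi_s=\xi$. Since $\langle B,\nabla\theta_b\rangle=0$, fact (b) shows that initially
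$$\langle\xi,b(X_s)\rangle=\theta_b(Z_s)=\langle\xi,b(x)\rangle .$$
Let $\xi$ run through a basis of $K^\perp$, and let $\pi$ be the projection onto $K^\perp$. Then $\pi X_t=\pi x+t\pi b(x)+\pi L_t$ initially. So with probability tending to $1$ as $t\downarrow0$,
$$X_t=\pi x+t\pi b(x)+\big\{\pi L_t+(I-\pi)X_t\big\}.$$
By Lemma \ref{L3} with $V=K$, the right-hand side has a density for small $t$. Hence $\alpha_t(x)\to0$ as $t\downarrow0$, and Lemma \ref{L1}(2) finishes the proof.
\end{proof}

\subsection{Remarks on the assumptions}

It is essential in both theorems that the noise is additive. Let $d=2$, let $\nu$ be the image of $r^{-1}1_{(0,1)}(r)\dd r$ under $r\mapsto(r,r^2)$, and let $L_t$ be the sum of its jumps up to time $t$. Then $\nu$ is infinite and $\nu*\nu$ is absolutely continuous, so $L_t$ has a density for every $t>0$. Consider
$$\dd X_t=\sigma(X_{t-})\,\dd L_t,\qquad\sigma(x)=\begin{pmatrix}1&0\\2x_1&1\end{pmatrix}.$$
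The coefficient $\sigma$ is polynomial and invertible everywhere. Nevertheless every jump preserves $x_2-x_1^2$, so $X_t$ stays on a parabola.

Theorem \ref{T2}(1) requires $b\in C^3$ and densities of the noise at all times. The one-dimensional result of \cite{NS} needs only $b\in C^1$ and holds at each fixed time, so it is not contained in ours.

Finally, two questions remain open for smooth non-analytic drifts. We do not know whether the strong Feller property holds at points where $\dim V(\cdot)$ is not locally constant. When $G\ne\R^d$, we also do not know whether \eqref{H}, together with densities of $L$ in $G$, gives a density at such points.

\end{document}
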